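\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Quot}{Quot}
\def\Ff{{\mathcal F}}
\def\Ll{{\mathcal L}}
\def\Ee{{\mathcal E}}
\def\Cc{{\mathcal C}}
\def\Dd{{\mathcal D}}
\def\Pp{{\mathcal P}}
\def\Bb{{\mathcal B}}
\def\Yy{{\mathcal Y}}
\def\F{{\mathbb F}}

\begin{document}

\title[Realising saturated fusion systems by saturated triples]
{Every saturated fusion system is realised by a saturated triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of prime characteristic $p$.
Kessar, Kunugi and Mitsuhashi showed that the Brauer pairs of a saturated
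triple $(A,b,G)$ form a saturated fusion system, and asked whether every
saturated fusion system arises in this way. We prove that it does. Given a
saturated fusion system $\Ff$ on a finite $p$-group $P$, exotic or not, we
construct a finite group $G$ with $\Ff=\Ff_P(G)$ and a finite dimensional
$p$-permutation $G$-algebra $A$ with defect group $P$ such that
$A(Q)^{C_G(Q)}$ is local for every $Q\le P$. The proof combines an existence
theorem for $p$-permutation algebras with prescribed local points and Agol's
theorem on cubulated hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $k$ is an algebraically closed field of
characteristic $p$. Let $G$ be a finite group, $A$ a finite dimensional
$p$-permutation $G$-algebra over $k$, and $b$ a primitive idempotent of
$A^G$. By work of Brou\'e and Puig \cite{BP}, a maximal $(A,b,G)$-Brauer pair
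$(P,e)$ determines a fusion system $\Ff_{(P,e)}(A,b,G)$ on $P$, which need not
be saturated. Kessar, Kunugi and Mitsuhashi \cite{KKM} call $(A,b,G)$ a
{\it saturated triple} if $b$ is central in $A$ and, for every Brauer pair
$(Q,f)$, the block $f$ of the Brauer quotient $A(Q)$ is primitive in
$A(Q)^{C_G(Q,f)}$. They prove that the fusion system of such a triple is
saturated \cite[Theorem 1.6]{KKM}; this covers the fusion systems of finite
groups and of blocks. Their paper ends with the question whether all saturated
fusion systems are obtained in this way. We show that they are.

By analogy with modules, call $A$ {\it Brauer indecomposable} if
$A(Q)^{C_G(Q)}$ is local or zero for every $p$-subgroup $Q$ of $G$. For
$P\le G$, write $\Ff_P(G)$ for the fusion system on $P$ given by conjugation
in $G$.

\begin{thm}\label{main}
Let $\Ff$ be a saturated fusion system on a finite $p$-group $P$. There are a
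finite group $G$ containing $P$ and a finite dimensional $p$-permutation
$G$-algebra $A$ such that $\Ff=\Ff_P(G)$, the algebra $A$ is Brauer
indecomposable, and $A(Q)\ne0$ precisely when $Q$ is conjugate to a subgroup
of $P$.
\end{thm}

Together with the theorem of \cite{KKM}, this characterises saturation.

\begin{crl}\label{triples}
A fusion system on a finite $p$-group $P$ is saturated if and only if it
equals $\Ff_{(P,e)}(A,b,G)$ for some saturated triple $(A,b,G)$ and some
maximal $(A,b,G)$-Brauer pair $(P,e)$.
\end{crl}

Several other realisation theorems are known. Leary and Stancu \cite{LS} and
Robinson \cite{Ro} realise $\Ff$ in infinite groups, and Park \cite{Pa1}
finds a finite group $G$ with $\Ff=\Ff_P(G)$. Such realisations do not detect
saturation, since they exist for all fusion systems \cite{LS,Pa2}. Ragnarsson
and Stancu \cite{RS} characterise saturation in the double Burnside ring. The
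work closest to the question of \cite{KKM} concerns $A=\End_k(M)$ for a Scott
module $M$. Criteria for Brauer indecomposability are given in
\cite{KKL,IK,Wu}, and Scott modules of Park's groups are treated for certain
realisable fusion systems in \cite{Tu,KT}. We know of no earlier example of a
saturated triple whose fusion system is exotic.

The algebra in Theorem \ref{main} is obtained from the following existence
theorem, in which $k^X$ is the algebra of functions $X\to k$.

\begin{thm}\label{points}
Let $G$ be a finite group and $X$ a finite $G$-set. Suppose that for every
$p$-subgroup $R$ of $G$ an equivalence relation $\sim_R$ on $X^R$ is given,
such that:

{\rm (a)} $x\sim_Rx'$ implies $gx\sim_{gRg^{-1}}gx'$ for all $g\in G$;

{\rm (b)} if $Q\le R$, $x,x'\in X^R$ and $x\sim_Qx'$, then $x\sim_Rx'$;

{\rm (c)} if $Q\unlhd R$, then every $R$-stable class of $\sim_Q$ meets $X^R$.

\noindent Then there are a finite dimensional $p$-permutation $G$-algebra
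$A_0$ and a homomorphism of $G$-algebras $A_0\to k^X$ such that, for every
$R$, the induced map $A_0(R)\to k^{X^R}$ has nilpotent kernel, and its image
consists of the functions constant on the classes of $\sim_R$.
\end{thm}

The main difficulty is to find $G$ and $X$. One would like to embed the
centric linking system of $\Ff$ in a finite group, but this is impossible in
general: the linking systems of the Solomon fusion systems are simply
connected \cite{COS}. We first add objects to the linking system, to account
for the non-centric subgroups. We then enlarge its automorphism groups twice,
by $\ell$-groups for a prime $\ell\ne p$ and then by $p$-groups. The result is
governed by a negatively curved cube complex, and Agol's theorem \cite{Ag}
supplies a finite quotient. The two enlargements are arranged so that neither
obstructs Brauer indecomposability.

Section \ref{background} collects the results that we quote, and Section
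\ref{algebras} proves Theorem \ref{points}. The new objects are added in
Section \ref{flags}, and the two enlargements are made in Sections
\ref{coverings} and \ref{quotients}. Theorem \ref{main} and Corollary
\ref{triples} are proved in Section \ref{final}.

\section{Background and quoted results}\label{background}

\subsection{}\label{brauer}
We use the standard properties of $p$-permutation modules \cite{Br},
\cite[\S27]{Th}. The Brauer construction commutes with tensor products of
such modules, and $M(Q)(R)\cong M(R)$ for $Q\unlhd R$. The indecomposable
summands of $M$ with vertex $Q$ correspond to the indecomposable projective
summands of the $kN_G(Q)/Q$-module $M(Q)$. In particular, $M$ is projective if
$M(Q)=0$ for all $Q\ne1$.

A map $M\to M'$ of $p$-permutation modules is split surjective if all the maps
$M(Q)\to M'(Q)$ are surjective. Indeed, induction on $|Q|$ shows that
$(M'^*\otimes M)^Q\to(M'^*\otimes M')^Q$ is onto for every $p$-subgroup $Q$.

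Let $B$ be a $G$-algebra and $R$ a $p$-subgroup of $G$. Let $W_1,\dots,W_n$ be
simple $B(R)$-modules, pairwise non-conjugate under $N_G(R)$, with stabilisers
$N_1,\dots,N_n$. Since $\Br_R\Tr_R^G=\Tr_R^{N_G(R)}\Br_R$, the action on these
modules gives a surjection
\begin{equation}\label{trace}
\Tr_R^G(B^R)\longrightarrow\prod_i\Tr_R^{N_i}(\End_k(W_i));
\end{equation}
see \cite[\S14]{Th}.

\subsection{}\label{linking}
Every saturated fusion system $\Ff$ on $P$ has a centric linking system $\Ll$
\cite{Ch,Ol,GL}. We use the following facts from \cite[\S III.4]{AKO}. The
objects of $\Ll$ are the $\Ff$-centric subgroups, and every $\Ff$-isomorphism
between them lifts to $\Ll$. The group $N_P(Q)$ embeds in $\Aut_\Ll(Q)$, and
is a Sylow $p$-subgroup if $Q$ is fully normalised. An isomorphism of $\Ll$
has a unique restriction to each centric subgroup of its source, and is
determined by that restriction. If $Q\le N\le N_P(Q)$ and
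$Q'\le N'\le N_P(Q')$, then an isomorphism $\alpha:Q\to Q'$ of $\Ll$ with
$\alpha N\alpha^{-1}=N'$ extends to an isomorphism $N\to N'$ of $\Ll$, which
lies over the map $n\mapsto\alpha n\alpha^{-1}$.

\subsection{}
Consider a category with finite morphism sets in which every morphism is
monic and epic. Let $\Sub(y)$ be the poset of morphisms into $y$, up to
isomorphism of the source, ordered by $\varphi\chi\le\varphi$. Let $\Quot(z)$
be the poset of morphisms out of $z$, up to isomorphism of the target, ordered
by $\varphi\le\chi\varphi$. For $\varphi:z\to y$, the elements of $\Sub(y)$
below $\varphi$ form a copy of $\Sub(z)$, and the elements of $\Quot(z)$ above
$\varphi$ form a copy of $\Quot(y)$. The elements of $\Sub(y)$ above $\varphi$
and those of $\Quot(z)$ below $\varphi$ both correspond to the factorisations
of $\varphi$. A {\it meet} is a greatest lower bound.

We also use Newman's lemma. If a rewriting process always terminates, and any
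two steps from a common position can be continued to a common position, then
each position leads to exactly one terminal position.

\subsection{}
Let $\Delta$ be a finite flag simplicial complex. Let $W$ be the group with
one generator of order $p$ for each vertex, in which the generators at
adjacent vertices commute. A simplex $D$, possibly empty, generates a subgroup
$W_D\cong\F_p^D$. Let $\Bb(\Delta)$ be the poset of all cosets $wW_D$ under
reverse inclusion, and put $\dim wW_D=|D|$. Its order complex is the standard
realisation of a right-angled building. The next result is due to Gromov,
Moussong and Davis; see \cite{Da1} and \cite[\S\S12.6, 18.3]{Da2}.

\begin{thm}\label{davis}
The order complex of $\Bb(\Delta)$ subdivides a {\rm CAT(0)} cube complex
whose cubes are the intervals of $\Bb(\Delta)$. Suppose that $\Delta$ has no
induced $4$-cycle. Give a chain of cosets of dimensions $d_0>\dots>d_n$ the
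shape spanned by the centres of a chain of faces of these dimensions in a
regular hyperbolic cube. If the common edge length of these cubes is small
enough, the resulting metric is {\rm CAT($-1$)}.
\end{thm}

\begin{thm}[{\cite[Theorem III.$\mathcal C$.4.17]{BH}}]\label{develop}
Let $\kappa\le0$. A complex of groups over a finite connected
$M_\kappa$-polyhedral complex, whose local developments have curvature at most
$\kappa$, is developable. Its simply connected development is
{\rm CAT($\kappa$)}.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1, Corollary 1.2]{Ag}}]\label{agol}
A hyperbolic group acting properly and cocompactly on a {\rm CAT(0)} cube
complex is residually finite.
\end{thm}

\section{Proof of Theorem \ref{points}}\label{algebras}

Keep the hypotheses of Theorem \ref{points}, and write $[x]_R$ for the class
of $x\in X^R$.

\begin{lmm}\label{extend}
Let $\approx_R$ be the equivalence relation on $X$ generated by the relations
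$\sim_Q$ with $Q\le R$. Then $\approx_R$ restricts to $\sim_R$ on $X^R$.
\end{lmm}

\begin{proof}
Consider pairs $(Q,\varepsilon)$ with $Q\le R$ and $\varepsilon$ a class of
$\sim_Q$. Allow a step to $(Q',[x]_{Q'})$ whenever $Q$ is a proper normal
subgroup of $Q'\le R$ and $x\in\varepsilon\cap X^{Q'}$. By (b), the result
depends only on $Q'$. Given steps to $Q'$ and $Q''$, the group
$Q_1=\langle Q',Q''\rangle$ stabilises $\varepsilon$, so it fixes some
$x\in\varepsilon$ by (c). Both steps can then be continued along subnormal
series to $(Q_1,[x]_{Q_1})$. Thus Newman's lemma applies.

For fixed $x$, all pairs $(Q,[x]_Q)$ lead to the pair for which $Q$ is the
stabiliser of $x$ in $R$. They therefore have the same terminal position
$t(x)$. It follows that $t$ is constant on the classes of $\approx_R$. For
$x\in X^R$ we have $t(x)=(R,[x]_R)$.
\end{proof}

For a finite group $H$, an {\it admissible $H$-algebra} is a finite
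dimensional differential $\mathbb Z$-graded algebra, with differential of
degree $1$ and an action of $H$, whose components are $p$-permutation modules.

\begin{lmm}\label{cone}
Let $Y$ be a finite $H$-set on which a Sylow $p$-subgroup of $H$ has a fixed
point, and let $C\to k^Y$ be a morphism of admissible $H$-algebras, with $k^Y$
in degree $0$. There is a morphism $C'\to C$ of admissible $H$-algebras, with
nilpotent kernel and split surjective as a map of graded $kH$-modules, such
that the complex of $kH$-modules $C'$ is homotopy equivalent to the direct sum
of $k\cdot1$ and a complex in negative degrees.
\end{lmm}

\begin{proof}
Put $E=k^Y$. Averaging over an orbit of length prime to $p$ gives an
$H$-invariant linear form $\tau$ on $E$ with $\tau(1)=1$. The functions on the
sets $Y^{n+1}$, $n\ge0$, form a differential graded algebra under the
simplicial coboundary and the cup product. Applying $\tau$ in the first
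variable contracts it equivariantly onto $k$. Let $F$ be its quotient by the
terms of degree at least $3$. Then $F^0=E$ and $F\simeq k\oplus Z_0$, where
$Z_0$ is a $p$-permutation module in degree $2$.

We construct equivariant differential graded left $F$-modules $U_j$, in
non-negative degrees, with $U_j^0=E$ and $U_j\simeq k\cdot1\oplus Z_j$ for a
$p$-permutation module $Z_j$ in degree $j+2$. Put $U_0=F$, and let $U_{j+1}$
be the cone of $F\otimes Z_j\to U_j$. As
$F\otimes Z_j\simeq Z_j\oplus(Z_0\otimes Z_j)$, this has the required form,
with $Z_{j+1}=(Z_0\otimes Z_j)[1]$. Construct right modules $U'_j$ in the same
way.

The $F$-bimodule $L=(U_j\otimes_kU'_j)^*$ lies in non-positive degrees. Define
$\nu\in L^0$ by $\nu(u\otimes u')=\tau(uu')$ for $u,u'\in E$. This is an
$H$-invariant cocycle. It commutes with $E$, and it is annihilated on both
sides by $F^{>0}$, so it commutes with $F$. Moreover
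$L\simeq k\nu\oplus L^-$, where $L^-$ lies in degrees at most $-j-2$.

Replace $C$ by $C\times_EF$, which is $C\oplus F^{>0}$ as a graded module.
Then $L$ is a $C$-bimodule. Using $\tau$, write $C=k\oplus\bar C$ as a
complex. Let $I$ be the kernel of the multiplication $C\otimes_kL\to L$, a map
of bimodules. The map
\[
\delta:C\to I,\qquad \delta(c)=c\otimes\nu-1\otimes\nu c
\]
is a derivation and a chain map. Let $C'=C\oplus I[-1]$ be the associated
square-zero extension; as a complex it is the mapping fibre of $\delta$.
Projection identifies the complex $I$ with $\bar C\otimes L$, and $\delta$
with $c\mapsto\bar c\otimes\nu$. Hence
$C'\simeq k\oplus(\bar C\otimes L^-)[-1]$. For large $j$ the second summand
lies in negative degrees.
\end{proof}

The second half of the next proof is a multiplicative variant of Elmendorf's
construction of a $G$-space from a system of fixed point sets \cite{El}.

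\begin{proof}[Proof of Theorem \ref{points}]
Let $\Yy$ be the following $G$-poset. Its elements are the points of $X$ and
the pairs $(R,Y)$, where $Y$ is a class of $\approx_R$ meeting $X^R$. Pairs
are ordered by inclusion in both components, and $x<(R,Y)$ if $x\in Y$.

We define a $G$-equivariant inverse system $(C_c)_{c\in\Yy}$ by induction,
starting with $C_x=k$. For $c=(R,Y)$, put $C_{<c}=\varprojlim_{c'<c}C_{c'}$.
By Lemma \ref{extend} and (c), a Sylow $p$-subgroup of the stabiliser $G_c$
fixes a point of $Y$. Apply Lemma \ref{cone} to $C_{<c}\to k^Y$ to obtain
$C_c\to C_{<c}$. Do this for one $c$ in each orbit, and use conjugation for
the others.

Let $I_c$ be the kernel of $C_c\to C_{<c}$, put $I_x=k$, and choose graded
projections $C_c\to I_c$ equivariantly. By induction, these identify the limit
over any downward closed subset of $\Yy$ with the direct sum of the
corresponding $I_c$, as a graded module. In particular $C_{<c}$ is admissible,
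as was needed. Also $C=\varprojlim_{\Yy}C_c$ is an admissible $G$-algebra, and
the kernel $J$ of $C\to k^X$ is nilpotent.

For a $p$-subgroup $R$, let $C_R$ be the limit over $X$ and the pairs $(Q,Y)$
with $Q\le R$. Let $J_R\subseteq J$ be the kernel of $C\to C_R$. It is a sum
of some of the $I_c$, and $J_{R'}\subseteq J_R$ for $R\le R'$. The algebra
$C_R$ is a product indexed by the classes $Y$ of $\approx_R$. If $Y$ meets
$X^R$, the factor is $C_{(R,Y)}$. The product of the other factors has zero
Brauer quotient at $R$, because that quotient is unital and nilpotent. Hence
\begin{equation}\label{cohomology}
H^0(C_R(R))=k^{X^R/\sim_R},\qquad H^i(C_R(R))=0\quad(i>0).
\end{equation}

Let $\Omega=\coprod_RG/R$, with $R$ running over the $p$-subgroups of $G$. Let
$k\langle\Omega\rangle$ be the free algebra on $\Omega$, with generators in
degree $-1$ and $d\omega=1$. For a nonempty word $w=\omega_1\cdots\omega_n$
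put $J_w=\bigcap_iJ_{G_{\omega_i}}$, and for the empty word put $J_w=C$. Then
\[
D=\bigoplus_wJ_w\otimes w\ \subseteq\ C\otimes k\langle\Omega\rangle
\]
is a $G$-stable differential graded subalgebra. It is bounded above, and its
components are finite dimensional $p$-permutation modules.

The complex $D(R)$ is the sum of the $J_w(R)\otimes w$ over the words in
$\Omega^R$. For every nonempty such word, $J_w\subseteq J_R$. So taking the
coefficient of the empty word gives a surjective chain map $D(R)\to C_R(R)$.
Its kernel is contracted by left multiplication by an element of $\Omega$ with
stabiliser $R$. Thus \eqref{cohomology} also holds for $D(R)$.

By \ref{brauer} and descending induction, the complex
$D^0\to D^1\to\cdots$ is split exact in positive degrees. Therefore the
algebra $A_0$ of cocycles in $D^0$ is a direct summand of the module $D^0$,
and $A_0(R)$ is the algebra of cocycles in $D^0(R)$. Reduction modulo $J$
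gives $A_0\to k^X$. The induced map on $A_0(R)$ has nilpotent kernel because
$J$ is nilpotent, and it has the required image by \eqref{cohomology}.
\end{proof}

\section{A category of flags}\label{flags}

From now on, $\Ff$ is a saturated fusion system on $P$ with centric linking
system $\Ll$. A {\it flag} is a chain $y=(Q_0<\dots<Q_m)$ of subgroups of $P$,
each of index $p$ in the next, in which $Q_m$ is centric and no other term is.
We allow $m=0$, and write $P$ for the flag $(P)$. Put $R_y=Q_0$. An
isomorphism of flags is an isomorphism in $\Ll$ between their last terms which
matches the other terms. The group $N_P(y)=\bigcap_iN_P(Q_i)$ embeds in
$\Aut(y)$, and $R_y\unlhd\Aut(y)$. Note that $N_P(y)>R_y$ unless $y=P$, and
that $P$ is a Sylow $p$-subgroup of $\Aut(P)=\Aut_\Ll(P)$.

For $R_y\le N\le N_P(y)$, let $y^N$ be the flag obtained from
$NQ_0\le\dots\le NQ_m$ by deleting repetitions and stopping at the first
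centric term. An isomorphism $\alpha:y\to y'$ with
$\alpha N\alpha^{-1}=N'\le N_P(y')$ extends to $NQ_m$ by \ref{linking}, and so
restricts to $\alpha^N:y^N\to y'^{N'}$. The assignment
$\alpha\mapsto\alpha^N$ is injective and respects composition.

Any $p$-subgroup of $\Aut(y)$ is carried into $N_P(y')$ by some isomorphism
$y\to y'$, as one sees by making the last term fully normalised. Hence $y^N$
is defined, up to canonical isomorphism, for every $p$-subgroup $N\ge R_y$ of
$\Aut(y)$. The normaliser of $N$ in $\Aut(y)$ embeds in $\Aut(y^N)$, and this
identifies $N$ with $R_{y^N}$. If $N\unlhd N'$, then $(y^N)^{N'}=y^{N'}$,
compatibly with isomorphisms.

The following construction is modelled on the methods for adding objects to a
linking system in \cite{BCGLO,Ch}.

\begin{prp}\label{E}
There is a finite category $\Ee$, whose objects and isomorphisms are the flags
and their isomorphisms, with morphisms $\iota_N:z\to z^N$ such that:

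{\rm (E1)} $\iota_{R_z}=1$; for $N\unlhd N'$ the composite
$z\to z^N\to z^{N'}$ is $\iota_{N'}$; and
$\iota_{\alpha N\alpha^{-1}}\alpha=\alpha^N\iota_N$ for every isomorphism
$\alpha$.

{\rm (E2)} Every morphism is monic and epic.

{\rm (E3)} For $\varphi:z\to y$, the group
$N_\varphi=\{a\in\Aut(z):\varphi a\in R_y\varphi\}$ contains $R_z$, and does
so properly unless $\varphi$ is an isomorphism.

{\rm (E4)} If $R_z\le N\le N_\varphi$, then $\varphi$ factors through
$\iota_N$.
\end{prp}

By (E2), $N_\varphi$ embeds in $R_y$, so it is a $p$-group. The converse of
(E4) follows from (E1) and (E3).

\begin{proof}
We add the flags in decreasing order of $|R_z|$, starting with $P$. At a given
stage, call the flags being added new and the earlier ones old. The only
morphisms with new target are, at this stage, the isomorphisms.

Let $z$ be new. In this proof $N,N',N''$ denote $p$-subgroups of $\Aut(z)$
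properly containing $R_z$. For $N\le N'$, define $z^N\to z^{N'}$ by composing
morphisms $\iota$ along a subnormal series. This does not depend on the
series. Indeed, by induction on the index we may assume that the series passes
through $N_{N'}(N)$, and by (E1) that this is its first step.

For $y$ old, let $\Ee(z,y)$ be the set of pairs $(N,\varphi_0)$ with
$\varphi_0\in\Ee(z^N,y)$, modulo the equivalence relation generated by the
steps
\[
(N,\varphi'\iota_{N'})\longmapsto(N',\varphi')\qquad(N\unlhd N',\ N\ne N').
\]
Composition with old morphisms, and with isomorphisms of new flags, is defined
on representatives. Let $\iota_N$ be the class of $(N,1)$. Then (E1) holds.

Suppose that $(N,\varphi_0)$ admits steps to $N'$ and $N''$. Both groups lie
in $N_{\varphi_0}$, so they generate a $p$-group, to which there is a step by
(E4). Since old morphisms are epic, both given steps can be continued to the
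resulting pair. By Newman's lemma, each $\varphi\in\Ee(z,y)$ has a unique
terminal representative, of which all the others are restrictions. In
particular, $\varphi$ has at most one representative for each $N$. It follows
that $\varphi$ is epic.

Let $(N,\varphi_0)$ be the terminal representative of $\varphi$. Clearly
$N\le N_\varphi$. Conversely, let $\varphi a=r\varphi$ with $r\in R_y$.
Comparing terminal representatives shows that $a$ normalises $N$ and that
$\varphi_0a^N=r\varphi_0$. By (E4) for $\varphi_0$ and terminality, $a\in N$.
Thus $N=N_\varphi$, which gives (E3) and (E4). If $r=1$, the same equation
gives $a=1$.

It remains to show that an old morphism $\psi:y\to y'$ is injective on
$\Ee(z,y)$. Write $\psi R_y=R'\psi$ with $R'\le R_{y'}$. The group
$N_1=\{a:\psi\varphi a\in R'\psi\varphi\}$ is a $p$-group containing
$N=N_\varphi$. If $a\in N_1$ normalises $N$, then
$\psi\varphi_0a^N=\psi r\varphi_0$ for some $r\in R_y$. Cancelling $\psi$
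gives $a\in N$. Hence $N=N_1$. So $\psi\varphi$ determines $N$, then
$\psi\varphi_0$, and finally $\varphi_0$.
\end{proof}

By (E3) and (E4), every morphism is a composite of morphisms $\iota_N$ and an
isomorphism. Hence, for $\varphi:z\to y$, the homomorphism $R_z\to R_y$,
$r\mapsto r'$, defined by $\varphi r=r'\varphi$ belongs to $\Ff$. Also, every
flag has a morphism to $P$.

\begin{lmm}\label{flagfacts}
Let $y$ be a flag.

{\rm (i)} Every nonempty subset of $\Quot(y)$ has a meet.

{\rm (ii)} Every $p$-subgroup of $\Aut(y)$ fixes an element $x\to y$ of
$\Sub(y)$ with $R_x=1$.

{\rm (iii)} If $R_y$ is not centric, then some $p$-element of
$\Aut(y)\setminus R_y$ centralises $R_y$.
\end{lmm}

\begin{proof}
(i) Use downward induction on $|R_y|$. Given the $\varphi_i$, put
$M=\bigcap_iN_{\varphi_i}$. A lower bound other than the identity lies above
$\iota_N$ for some $R_y<N\le M$. So if $M=R_y$, the identity is the meet.
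Otherwise, by induction there is a largest lower bound above each such
$\iota_N$. Since $\iota_M$ is a lower bound above $\iota_N$, these largest
lower bounds all coincide.

(ii) We may assume that the subgroup $N$ satisfies $R_y\le N\le N_P(y)$. Take
a chain from $1$ to $R_y$ of normal subgroups of $N$, with steps of index $p$.
Continue it by $y$, and stop at the first centric term. This gives a flag $x$
normalised by $N$ with $x^{R_y}=y$. By (E1), $N$ fixes $\iota_{R_y}:x\to y$ in
$\Sub(y)$.

(iii) Here $m\ge1$, and $Q=Q_{m-1}$ is normal in $Q_m$. Some $\Ff$-morphism
defined on $N_P(Q)$ takes $Q$ to a fully normalised subgroup. After replacing
$y$ by an isomorphic flag, we may thus assume that $Q$ is fully centralised.
As $Q$ is not centric, $QC_P(Q)/Q\ne1$. Choose $c\in C_P(Q)\setminus Q$ with
$cQ$ fixed by $Q_m$. Then $c$ normalises $Q_m$ and centralises the other terms
of $y$.
\end{proof}

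\section{Coverings of finite graphs}\label{coverings}

We need finite $\ell$-groups which imitate free groups, where $\ell$ is a
prime. Simplices of groups of prime power order with compatible retractions
were used for a related purpose in \cite{ABJLMS}. Finite groups with the
connectivity property in Lemma \ref{pieces}(i) were constructed by Auinger,
Bitterlich and Otto \cite{ABO}. As we need both prime power order and further
properties, we give a direct construction.

\begin{lmm}\label{groups}
There are finite $\ell$-groups $\Pi_E$ generated by $E$, one for each finite
set $E$, with the following properties.

{\rm (i)} Injections of sets induce embeddings of groups. For $B\subseteq E$,
there is a retraction $r_B:\Pi_E\to\Pi_B$ killing $E\setminus B$.

{\rm (ii)} For $a\in E$, there is a homomorphism
$\Pi_E\to\F_\ell[\Pi_{E\setminus a}]\rtimes\Pi_{E\setminus a}$ with
$a\mapsto(1,1)$ and $e\mapsto(0,e)$ for $e\ne a$.

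{\rm (iii)} If $g_i\in\Pi_{B_i}$ and $g_1g_2g_3g_4=1$, then
$g_2\in\Pi_{B_1}\Pi_{B_3}$ or $g_3\in\Pi_{B_2}\Pi_{B_4}$.
\end{lmm}

\begin{proof}
Let $\Pi_\emptyset=1$, and let $\Pi_E$ have order $\ell$ if $|E|=1$. Let
$|E|\ge2$, and assume (i) for smaller sets. Note that (i) implies
$\Pi_B\cap\Pi_C=\Pi_{B\cap C}$. For proper subsets $B,C$ with union $E$, put
$I=B\cap C$ and $N=\ker(r_I:\Pi_B\to\Pi_I)$. Form the twisted wreath product
\[
W(B,C)=\Bigl(\prod_{c\in\Pi_C/\Pi_I}{}^cN\Bigr)\rtimes\Pi_C .
\]
It is the quotient of $\Pi_B*_{\Pi_I}\Pi_C$ by the relations $[N,{}^cN]=1$ for
$c\in\Pi_C\setminus\Pi_I$. Define $\Pi_E$ to be the image of the free group on
$E$ in the product of all the $W(B,C)$. The factor $W(\{a\},E\setminus a)$
gives (ii), and hence the maps $r_B$.

Let $E'\subsetneq E$. The map from the free group on $E'$ to $W(B,C)$ factors
through $\Pi_{E'}$. This is clear if $E'$ lies in $B$ or in $C$. Otherwise the
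map factors through $W(B\cap E',C\cap E')$, by the presentation just given. We
obtain $\Pi_{E'}\to\Pi_E$, and $r_{E'}$ is a left inverse. This proves (i).

For (iii), let $C_i$ be the smallest set with $g_i\in\Pi_{C_i}$, and read
indices modulo $4$. Both the hypothesis and the conclusion are unaffected if
$(g_i,g_{i+1})$ is replaced by $(g_ih,h^{-1}g_{i+1})$ with
$h\in\Pi_{B_i\cap B_{i+1}}$. So assume that $\sum|C_i|$ is minimal under such
changes. With $r=r_{C_2}$ we have $g_2=r(g_1)^{-1}r(g_4)^{-1}r(g_3)^{-1}$.
Moving the outer factors into $g_1$ and $g_3$ shows that $C_2\subseteq C_4$.
By symmetry, $C_1=C_3=B$ and $C_2=C_4=C$, say. If one of $B,C$ contains the
other, we are done.

Otherwise, compute in $W(B,C)$. For $i=1,3$ write $g_i=n_ir_I(g_i)$ with
$1\ne n_i\in N$. The component of $g_1g_2g_3g_4$ in the base group is
$n_1\cdot{}^cn_3$, where $c=r_I(g_1)g_2\notin\Pi_I$. This is nontrivial, a
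contradiction.
\end{proof}

Let $\Theta$ be a finite connected directed graph with edge set $E$. Loops and
multiple edges are allowed, and paths may traverse edges in either direction.
Every path has a {\it label} in $\Pi_E$. Let $\widetilde\Theta$ be the
connected Galois covering of $\Theta$ in which a closed path lifts to a closed
path exactly when its label is trivial. Its group is an $\ell$-group. A
{\it piece} of $\widetilde\Theta$ is a component of the preimage of a subgraph
of $\Theta$.

\begin{lmm}\label{pieces}
{\rm (i)} A nonempty intersection of two pieces is connected, and hence is a
piece.

{\rm (ii)} Pairwise intersecting pieces have a common vertex.

{\rm (iii)} The intersection graph of the pieces has no induced $4$-cycle.
\end{lmm}

\begin{proof}
For vertices $u,v$ of $\widetilde\Theta$, let $g(u,v)$ be the label of any
path from $u$ to $v$. For $B\subseteq E$, let $Z_B(u)$ be the piece reached
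from $u$ along edges over $B$. Every piece has this form. We claim:
\begin{align}
g(u,v)\in\Pi_B&\ \Longrightarrow\ v\in Z_B(u),\label{one}\\
g(u,v)\in\Pi_B\Pi_C&\ \Longrightarrow\ Z_B(u)\cap Z_C(v)\ne\emptyset.
\label{two}
\end{align}

Suppose that $v\in Z_{E'}(u)$ and $a\in E'$. Put $g=g(u,v)$, and let $(d,h)$
be its image in $\F_\ell[\Pi_{E'\setminus a}]\rtimes\Pi_{E'\setminus a}$.
Consider the covering of the subgraph with edge set $E'$ whose sheets are
indexed by $\Pi_{E'\setminus a}$, where an edge $e\ne a$ multiplies the sheet
by $e$ and the edge $a$ preserves it. A path over $E'$ from $u$ to $v$ gives a
path in this covering from sheet $1$ to sheet $h$. The coefficients of $d$
count, with signs and modulo $\ell$, its passages through the lifts of $a$.
After these lifts are deleted, the component of its end must contain either
its start or an endpoint of a lift with nonzero coefficient. So there is
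$u'\in Z_{E'\setminus a}(v)$ such that, with $q=g(v,u')$, one of the following
holds: $hq=1$ and $u'$ lies over the same vertex as $u$; or $hq$ is in the
support of $d$.

If $g\in\Pi_{E'\setminus a}$, then $d=0$ and $h=g$, so $u'=u$. Removing the
edges of $E\setminus B$ one at a time proves \eqref{one}.

For \eqref{two}, use induction on $|B\setminus C|$. The case $B\subseteq C$ is
\eqref{one}. Otherwise take $a\in B\setminus C$ and $E'=B\cup C$, as we may by
\eqref{one}. Write $g=g_1g_2$ with $g_1\in\Pi_B$ and $g_2\in\Pi_C$. Then $d$
is supported in $\Pi_{B\setminus a}$ and $h\in\Pi_{B\setminus a}g_2$. Hence
$g_2q\in\Pi_{B\setminus a}$. It follows that $g(u,u')=gq\in\Pi_B$ and
$g(u',v)=q^{-1}\in\Pi_{B\setminus a}\Pi_C$. Now apply \eqref{one} and
induction.

Part (i) follows from \eqref{one} and $\Pi_B\cap\Pi_C=\Pi_{B\cap C}$. By (i),
it suffices to prove (ii) for three pieces $Z_i$, with edge sets $B_i$. Take
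$u\in Z_1\cap Z_2$ and $v\in Z_2\cap Z_3$. Then
$g(u,v)\in\Pi_{B_2}\cap\Pi_{B_1}\Pi_{B_3}$. Applying $r_{B_2}$ gives
$g(u,v)\in\Pi_{B_1\cap B_2}\Pi_{B_2\cap B_3}$, and \eqref{two} gives a common
vertex. Part (iii) follows from Lemma \ref{groups}(iii) and \eqref{two}.
\end{proof}

Now fix a prime $\ell\ne p$. Say that two elements of a poset {\it overlap} if
they have a common lower bound.

\begin{prp}\label{C}
There are a finite category $\Cc$ and a full functor $\Cc\to\Ee$, bijective on
objects, with the following properties.

{\rm (C1)} Every morphism of $\Cc$ is monic and epic. We have
$\Aut_\Cc(y)=O_y\rtimes\Aut_\Ee(y)$ for an $\ell$-group $O_y$, and the fibres
of $\Cc(z,y)\to\Ee(z,y)$ are regular $O_y$-orbits. The posets $\Quot(z)$ are
the same in $\Cc$ as in $\Ee$.

{\rm (C2)} In $\Sub_\Cc(y)$, pairwise overlapping elements have a meet, and
the overlap graph has no induced $4$-cycle.
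\end{prp}

\begin{proof}
Let $\Theta_y$ be the graph with vertex set $\Sub_\Ee(y)$ and an edge from $z$
to $w$ whenever $w<z$. A morphism $\varphi:z\to y$ identifies $\Theta_z$ with
the full subgraph $\Theta_\varphi$ on the vertices below $\varphi$, and so
induces an injection $\varphi_*$ on labels. Let $\Cc(z,y)$ consist of the
pairs $(\varphi,g)$, where $\varphi\in\Ee(z,y)$ and $g$ is the label of a path
in $\Theta_y$ from $1_y$ to $\varphi$. Compose by
$(\psi,h)(\varphi,g)=(\psi\varphi,h\,\psi_*g)$. Then (C1) holds, with $O_y$
the group of labels of closed paths at $1_y$.

Fix a vertex of $\widetilde\Theta_y$ over $1_y$. Then $(\varphi,g)$ determines
a vertex over $\varphi$. Let $Z(\varphi,g)$ be the piece over $\Theta_\varphi$
containing it. By the definition of composition, $(\varphi',g')$ factors
through $(\varphi,g)$ exactly when its vertex lies in $Z(\varphi,g)$. Thus
$\Sub_\Cc(y)$ is the poset of pieces over the subgraphs $\Theta_\varphi$, and
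elements have a common lower bound exactly when their pieces intersect.

By Lemma \ref{flagfacts}(i), above each vertex of
$\Theta_\varphi\cap\Theta_{\varphi'}$ there is a largest such vertex. It is
the same for adjacent vertices. So every component of
$\Theta_\varphi\cap\Theta_{\varphi'}$ has the form $\Theta_\chi$. Now (C2)
follows from Lemma \ref{pieces}.
\end{proof}

\section{Cube complexes and finite quotients}\label{quotients}

From now on, $\Aut$ and $\Sub$ of a flag refer to $\Cc$. Put $V=\Aut(P)$. For
a flag $y$, let $\sigma_y=V\backslash\Cc(y,P)$, a nonempty subset of
$\Quot(y)$. Let $\Lambda_y$ be the graph with vertex set $\sigma_y$ and one
edge for each ordered pair of distinct vertices. A morphism $z\to y$ induces
an embedding $\Lambda_y\to\Lambda_z$.

Let $\Gamma$ be the group generated by $V$ and symbols $t_{\varphi,\psi}$, for
all $y$ and all $\varphi,\psi\in\Cc(y,P)$ with $V\varphi\ne V\psi$, subject to
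\[
t_{\varphi\chi,\psi\chi}=t_{\varphi,\psi},\qquad
t_{v\varphi,v'\psi}=v\,t_{\varphi,\psi}\,v'^{-1}
\qquad(\chi:z\to y,\ v,v'\in V).
\]
Call $(\varphi,\psi)$ {\it reduced} if the meet of $\varphi$ and $\psi$ in
$\Quot(y)$ is the identity. Each pair is obtained by precomposition from a
reduced pair, unique up to isomorphism of the source. The stabiliser in
$V\times V$ of the class of a reduced pair projects injectively to both
factors. Hence $\Gamma$ is a multiple HNN extension of $V$, with one stable
letter for each orbit of such classes.

Say that $v\in V$ {\it carries} $\psi$ to $v\psi$, that $t_{\varphi,\psi}$
carries $\psi$ to $\varphi$, and that its inverse carries $\varphi$ to $\psi$.
Extend this relation to $\Gamma$ by composition. If $g$ carries $\psi$ to
$\varphi$, then it carries $\psi\chi$ to $\varphi\chi$. Let $K_\varphi$ be the
group of elements carrying $\varphi$ to itself. This section proves the
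following.

\begin{prp}\label{finitequotient}
There is a normal subgroup $\Gamma_0$ of finite index in $\Gamma$ such that
every $K_\varphi$ maps to a $p$-group in $\Gamma/\Gamma_0$, and no element of
$\Gamma_0$ carries a morphism to a different one.
\end{prp}

\begin{lmm}\label{faithful}
Let $\Dd$ be a connected category with finite morphism sets and finitely many
isomorphism classes, in which every morphism is monic and epic. Suppose that
each isomorphism class has a dimension. For an object $c$, let ${\rm St}(c)$
be the poset obtained by placing $\Quot(c)$ above $\Sub(c)$ and identifying
their two copies of $1_c$. Suppose that each ${\rm St}(c)$ is isomorphic,
preserving dimensions, to the poset of elements comparable with an element of
dimension $\dim c$ in some $\Bb(\Delta)$, where $\Delta$ has no induced
$4$-cycle. Then there is a faithful functor from $\Dd$ to a finite group.
\end{lmm}

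\begin{proof}
Form the finite complex with one $n$-simplex for each isomorphism class of
strings $c_0\to\dots\to c_n$ of non-isomorphisms. Since morphisms are monic
and epic, the automorphism group of a string embeds in that of each substring.
Choosing representatives therefore gives a complex of finite groups. Its local
development at the vertex $c$ is the order complex of ${\rm St}(c)$, because
the strings through $c$, up to isomorphisms which are the identity on $c$, are
the chains of ${\rm St}(c)$ through $1_c$. The other local developments embed
in these.

Give the simplices the shapes of Theorem \ref{davis}, with one edge length for
the finitely many complexes $\Delta$ involved. By Theorem \ref{develop}, the
complex of groups is developable. Its fundamental group $\pi$ acts properly
and cocompactly on a complex which is CAT($-1$) for the hyperbolic shapes, and
which subdivides a CAT(0) cube complex for the Euclidean ones. So $\pi$ is
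hyperbolic, and it is residually finite by Theorem \ref{agol}.

The vertex groups and the edges define a functor $f:\Dd\to\pi$; the
$2$-simplices ensure that it respects composition. It is injective on
automorphism groups, by developability. Two parallel non-isomorphisms with the
same image define edges of the development with the same endpoints. These
edges coincide, since geodesics are unique. So the two morphisms differ by an
automorphism, which must be trivial. Thus $f$ is faithful, and so is its
composite with a suitable finite quotient of $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finitequotient}]
For a set $D$ of edges of $\Lambda_y$, let
$\partial:\F_p^D\to\F_p^{\sigma_y}$ be the boundary map. Consider triples
$(y,D,C)$, where $C$ is a torsor under $\F_p^D$ equipped with a map
$\partial:C\to\F_p^{\sigma_y}$. We require that
$\partial(c+d)=\partial c+\partial d$ and that the coefficients of each
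$\partial c$ sum to $1$. The {\it support} of the triple consists of the
endpoints of the edges in $D$ and the vertices occurring in some $\partial c$.
It is nonempty. Call the triple a {\it cube}, of dimension $|D|$, if the meet
of its support in $\Quot(y)$ is the identity.

A morphism of cubes $(y,D,C)\to(y',D',C')$ consists of a morphism $y\to y'$ of
$\Cc$, for which $\Lambda_{y'}\to\Lambda_y$ takes $D'$ into $D$, and an
$\F_p^{D'}$-equivariant map $C'\to C$ compatible with $\partial$. This defines
a category $\Dd$ in which every morphism is monic and epic. Every triple
determines a cube, on replacing $y$ by the meet of the support. We check the
hypothesis of Lemma \ref{faithful} at a cube $(y,D,C)$.

Its poset $\Quot$ consists of its faces, that is, the orbits in $C$ of the
groups $\F_p^{D'}$ with $D'\subseteq D$.

To describe its poset $\Sub$, define a simplicial complex $\Sigma$. A vertex
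is a pair $(z,s)$, with $z\in\Sub(y)$ and $s\in\sigma_z$, such that $z\to y$
and $s$ have the identity as their meet in $\Quot(z)$. Vertices span a simplex
if their first components have a common lower bound. By (C2), $\Sigma$ is a
flag complex with no induced $4$-cycle. For any $z\in\Sub(y)$ and
$s\in\sigma_z$, let $z_s\in\Sub(y)$ be the meet of $z\to y$ and $s$ in
$\Quot(z)$. Then $s\mapsto(z_s,s)$ identifies $\sigma_z$ with the set of
vertices whose first component lies above $z$.

Let $\Delta$ be the complex whose vertices are the ordered pairs of distinct
adjacent vertices of $\Sigma$. A set of pairs is a simplex if all its entries
together span a simplex of $\Sigma$. This is a flag complex, and $D$ is one of
its simplices. It has no induced $4$-cycle: choosing non-adjacent entries from
each of the two pairs of opposite vertices would give one in $\Sigma$.

A morphism $(z,D',C')\to(y,D,C)$ is determined up to isomorphism by
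$z\in\Sub(y)$ and the simplex $D'\supseteq D$ of $\Delta$, since $C'$ is the
torsor induced from $C$. The support of $(z,D',C')$ consists of that of
$(y,D,C)$ and the endpoints $s$ of the edges in $D'$. So this triple is a cube
exactly when $z$ is a maximal lower bound in $\Sub(y)$ of the corresponding
$z_s$. By (C2), each simplex $D'\supseteq D$ has exactly one such $z$. Hence
${\rm St}(y,D,C)$ is the poset of elements comparable with $W_D$ in
$\Bb(\Delta)$.

Let $o$ be the cube $(P,\emptyset,\text{point})$, whose automorphism group is
$V$. Let $c_y$ be the cube determined by a triple $(y,D,C)$ in which $D$
consists of all edges of $\Lambda_y$. The morphisms $c_y\to o$ are the pairs
$(\varphi,c)$ with $\varphi\in\Cc(y,P)$, $c\in C$ and $\partial c=V\varphi$.
Every $\varphi$ occurs, because $\Lambda_y$ is connected. Every cube is a face
of some $c_y$, so $\Dd$ is connected. By Lemma \ref{faithful}, there is a
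faithful functor $f$ from $\Dd$ to a finite group.

For $\varphi,\psi\in\Cc(y,P)$ with $V\varphi\ne V\psi$, let $e$ be the edge
from $V\psi$ to $V\varphi$. Choose $c$ with $\partial c=V\psi$, and put
\[
f(t_{\varphi,\psi})=f(\varphi,c+e)\,f(\psi,c)^{-1}.
\]
Both morphisms factor through the one-dimensional face containing $c$ and
$c+e$. Up to isomorphism, this face and its two morphisms to $o$ depend only
on the reduced pair belonging to $(\varphi,\psi)$. So the element is
independent of $c$, and the relations of $\Gamma$ hold. Let $\Gamma_0$ be the
kernel of the resulting homomorphism $f$ on $\Gamma$.

If $g$ carries $\psi$ to $\varphi$, then $f(g)f(\psi,c)=f(\varphi,c+d)$, where
$d$ is the chain of the corresponding path in $\Lambda_y$. If $g\in\Gamma_0$,
faithfulness gives $\psi=\varphi$. If $g\in K_\varphi$, then $d$ is a cycle.
Translations by cycles form a $p$-group of automorphisms of $c_y$, and
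$f(K_\varphi)$ lies in the conjugate of its image by $f(\varphi,c)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\subsection{}
Let $T$ be the Bass--Serre tree of $\Gamma$, a directed tree with vertex set
$\Gamma/V$. Every finite subgroup of $\Gamma$ fixes a vertex, so every finite
$p$-subgroup is conjugate into $P\le V$.

Let $\Pp$ be the quotient of the $\Gamma$-set $\Gamma\times\Sub(P)$ in which
$(g,\psi)$ and $(g',\varphi)$ are identified whenever $g'^{-1}g$ carries
$\psi$ to $\varphi$. By Proposition \ref{finitequotient}, for a vertex $v=gV$
the classes of the pairs $(g,\varphi)$ form a copy $\Sub(v)$ of $\Sub(P)$, and
\begin{equation}\label{distinct}
\text{distinct elements of $\Sub(v)$ lie in distinct $\Gamma_0$-orbits.}
\end{equation}
We identify $v$ with the largest element of $\Sub(v)$. We use the same letter
for the class of $(g,\varphi)$ and for the source of $\varphi$. For $y\in\Pp$,
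let $H_y$ be its stabiliser, and let $T_y$ be spanned by the vertices $v$ with
$y\in\Sub(v)$.

Suppose that $y$ is the class of $(1,\varphi)$. An element $g$ lies in $H_y$
if and only if it carries $\varphi$ to $\varphi a$ for some $a\in\Aut(y)$. The
map $g\mapsto a$ is a surjection $H_y\to\Aut(y)$ with kernel
$K_y=K_\varphi$, and $H_y\cap\Gamma_0\le K_y$. If $g$ carries $\psi$ to
$\varphi$, send the vertex $gV$ of $T_y$ to $V\psi$. The vertices
$t_{\varphi,\psi}V$ and $t_{\psi,\varphi}^{-1}V$, for $V\psi\ne V\varphi$, are
distinct neighbours of $V$, and correspond to the edges of $\Lambda_y$ at
$V\varphi$. By the definition of carrying, such edges connect all vertices of
$T_y$. Thus $T_y$ is a subtree, and $T_y\to\Lambda_y$ is an $H_y$-equivariant
universal covering with group $K_y$. By translation, all this holds for every
$y\in\Pp$. Also, every isomorphism between the flags of $y$ and $y'$ is
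induced by an element of $\Gamma$ taking $y$ to $y'$.

Write $z\le y$ if this holds in $\Sub(v)$ for one, and hence for every,
$v\in T_y$. Then $T_y\subseteq T_z$ and $K_y\le K_z$. The elements below $y$
form a copy of $\Sub(y)$, on which $H_y$ acts through $\Aut(y)$.

Put $\widehat X=\{x\in\Pp:R_x=1\}$. For a finite $p$-subgroup $R$ of $\Gamma$,
call $y\in\Pp$ an {\it $R$-hull} if $R\le H_y$ and $R$ maps isomorphically
onto a Sylow $p$-subgroup of $O_yR_y\unlhd\Aut(y)$.

\begin{lmm}\label{hulls}
Let $R$ be a finite $p$-subgroup of $\Gamma$.

{\rm (i)} For $y\in\Pp$, every $p$-subgroup of $\Aut(y)$ lifts to a finite
subgroup of $H_y$, unique up to $K_y$-conjugacy. If $y$ is an $R$-hull, then
$K_y$ centralises $R$.

{\rm (ii)} Every $x\in\widehat X^R$ lies below a unique $R$-hull $x^R$, and
$x^Q\le x^R$ for $Q\le R$.

{\rm (iii)} Every finite $p$-subgroup of $H_y$ fixes some $x\in\widehat X$
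with $x\le y$.

{\rm (iv)} $\Ff_P(\Gamma)=\Ff$.

{\rm (v)} If $R\le P$ is centric, then $C_\Gamma(R)$ is transitive on the
$R$-hulls.

{\rm (vi)} If $R\le P$ is not centric and $y$ is an $R$-hull, then $H_y$ has a
finite $p$-subgroup $R'$ with $R<R'\le RC_\Gamma(R)$.
\end{lmm}

\begin{proof}
For a $p$-subgroup $N$ of $\Aut(y)$ with image $\bar N$ in $\Aut_\Ee(y)$,
write $y^N$ for the element $\iota_{\bar NR_y}$ of $\Quot(y)$. As $P$ is a
normal Sylow subgroup of $\Aut_\Ee(P)$, the class of $\varphi\in\Ee(y,P)$ in
$\sigma_y$ is fixed by $N$ exactly when $\bar N\le N_\varphi$. By (E4),
\begin{equation}\label{fixed}
(\Lambda_y)^N=\Lambda_{y^N}.
\end{equation}

(i) The graph \eqref{fixed} is nonempty and connected. A vertex of $T_y$ over
it determines a lift of $N$. Any finite lift fixes a subtree which covers this
graph, so any two lifts are $K_y$-conjugate. If $R\le H_y$ acts through
$O_yR_y$, it therefore fixes $T_y$ pointwise. Then $[K_y,R]\le K_y$ acts
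trivially on $T_y$, and so is trivial.

(ii) Take a vertex $v$ of $T_x$ fixed by $R$. By \eqref{fixed}, $x\to v$
factors through the quotient $x^R$. This gives an $R$-hull $y\in\Sub(v)$ with
$T_y=(T_x)^R$. Let $y'\ge x$ be any $R$-hull. Then $T_{y'}\subseteq T_y$, so
$y$ and $y'$ lie below a common vertex. There (E4) gives $y\le y'$, and
$|R_y|=|R|=|R_{y'}|$ gives $y=y'$. The last assertion also follows from (E4).

(iii) Lemma \ref{flagfacts}(ii) gives a suitable fixed element of
$\Sub_\Ee(y)$. Its preimages in $\Sub(y)$ form one $O_y$-orbit. This orbit has
length prime to $p$, so it contains a fixed point.

(iv), (v) Let $R\le P$. If $R$ stabilises $y$ and acts through $O_yR_y$, we
get a homomorphism $\theta_y:R\to R_y\le P$, well defined up to
$\Ff$-isomorphism. The same then holds for every $y'\ge y$, and $\theta_{y'}$
is $\theta_y$ followed by a morphism of $\Ff$.

This applies to every vertex of $T^R$. It also applies to the source
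$w\in\Pp$ of the reduced pair belonging to an edge of $T^R$. Indeed, $R$ fixes
two vertices of $\Lambda_w$ whose meet is the identity, so $w^R=w$ by
\eqref{fixed}. At the vertex $V$, the map $\theta$ is the inclusion. Since
$T^R$ is connected, all the $\theta_y$ lie in $\Ff$. If $gRg^{-1}\le P$, the
map $\theta$ at $g^{-1}V$ is conjugation by $g$. Hence
$\Ff_P(\Gamma)\subseteq\Ff$.

By (iii), $P$ fixes a point of $\widehat X$, so $R$-hulls exist. Let $R$ be
centric, let $y,y'$ be $R$-hulls, and let $\alpha\in\Aut_\Ff(R)$. The flags of
$y$ and $y'$ have one term, so $\theta_{y'}\alpha\theta_y^{-1}$ lifts to an
isomorphism in $\Cc$. This is induced by some $g\in\Gamma$ with $gy=y'$. By
Sylow's theorem and (i), we can multiply $g$ by an element of the preimage of
$O_{y'}$ in $H_{y'}$ so that it normalises $R$. Then $g$ induces $\alpha$.
Taking $\alpha=1$ gives (v), and Alperin's fusion theorem gives (iv).

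(vi) The group $R_y$ is $\Ff$-conjugate to $R$, so it is not centric. Take $c$
as in Lemma \ref{flagfacts}(iii). By Sylow's theorem and (i), the group
$R_y\langle c\rangle$ lifts to a subgroup of $H_y$ containing $R$.
\end{proof}

\subsection{}
The group $\Gamma_0$ meets $V$ trivially, so it is the fundamental group of
the finite graph $\Theta=\Gamma_0\backslash T$. Form the covering
$\widetilde\Theta$ of Section \ref{coverings}, this time for the prime $p$,
and write $\widetilde\Theta=\Gamma_1\backslash T$. The construction is
invariant under automorphisms of $\Theta$, so $\Gamma_1\unlhd\Gamma$. Put
\[
\Gamma_2=[\Gamma_1,\Gamma_1]\Gamma_1^p,\qquad G=\Gamma/\Gamma_2,\qquad
U=\Gamma_1/\Gamma_2 .
\]
The group $G$ is finite. Since $\Gamma_0/\Gamma_2$ is a $p$-group, so is the
image $\bar K_y$ of each $K_y$ in $G$. Finite subgroups of $\Gamma$ embed in
$G/U$, and we use the same letters for their images in $G$.

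\begin{lmm}\label{descent}
Let $R,R'$ be finite $p$-subgroups of $\Gamma$.

{\rm (i)} If $R$ and $R'$ have the same image in $G$, they are conjugate under
$\Gamma_1$. Consequently $\Ff_P(G)=\Ff$, and $N_G(R)$ is the product of
$C_U(R)$ and the image of $N_\Gamma(R)$.

{\rm (ii)} Two points of $\widehat X^R$ in the same $\Gamma_1$-orbit lie in
the same $C_{\Gamma_1}(R)$-orbit.
\end{lmm}

\begin{proof}
(i) Let $R$ fix $v$ and let $R'$ fix $v'$. The path from $v$ to $v'$ projects
to a $1$-chain $c$ of $\widetilde\Theta$ with coefficients in $\F_p$. Each
$r\in R$ takes this path to the path from $v$ to $wv'$, for some
$w\in\Gamma_2$. The path from $v'$ to $wv'$ projects to the zero chain, so $c$
is $R$-invariant. A nontrivial orbit of edges contributes zero to the boundary
at a fixed vertex. Hence the part of $c$ on fixed edges has the same boundary
as $c$, and the images of $v$ and $v'$ are joined by a path of fixed edges.

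The lift of that path at $v$ is fixed by $R$, and ends at $uv'$ for some
$u\in\Gamma_1$. The stabiliser of $uv'$ embeds in $\Gamma/\Gamma_1$, so
$R=uR'u^{-1}$. The consequences follow from Lemma \ref{hulls}(iv) and
$R\cap U=1$.

(ii) Let $x\in\widehat X^R$. By \eqref{distinct}, the $\Gamma_0$-translates of
$T_x$ are pairwise equal or disjoint. The same holds for $T^R$, because an
element of $\Gamma_0$ taking one vertex of $T^R$ to another centralises $R$.
So the images of $T_x$ and $T^R$ in $\widetilde\Theta$ are pieces. Their
intersection is connected, by Lemma \ref{pieces}(i). The tree $T^R$ is a
Galois covering of its image, with group $C_{\Gamma_1}(R)$. This group is
therefore transitive on the components of the preimage of the intersection.
These components are the nonempty trees $T^R\cap T_{x'}$ with
$x'\in\Gamma_1x$, and they determine $x'$ by \eqref{distinct}. Such a tree is
nonempty if $R$ fixes $x'$.
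\end{proof}

Let $X$ be the disjoint union of the finite $G$-set
$\Gamma_1\backslash\widehat X$ and a fixed point $*$. For a finite
$p$-subgroup $R$ of $\Gamma$ and an $R$-hull $y$, let $\varepsilon_y$ be the
image in $X$ of $\{x\in\widehat X^R:x\le y\}$. By Lemmas \ref{hulls} and
\ref{descent}, these sets are nonempty. Two of them are equal if the hulls are
$C_{\Gamma_1}(R)$-conjugate, and are disjoint otherwise. The collection
depends only on the image of $R$ in $G$. Call its members the {\it regular}
classes of $X^R$. The remaining points of $X^R$, including $*$, form one more
class, the {\it residual} class. If a $p$-subgroup $R$ of $G$ does not lift to
$\Gamma$, all of $X^R$ is residual. This defines relations $\sim_R$.

For a class $\varepsilon$ of $X^R$, let $N_\varepsilon$ be its stabiliser in
$N_G(R)$. Suppose that $\varepsilon=\varepsilon_y$. By Lemma \ref{descent},
$N_\varepsilon$ is the product of $C_U(R)$ and the image of $N_{H_y}(R)$. Put
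$K_\varepsilon=C_U(R)\bar K_y$. This is a normal $p$-subgroup of
$N_\varepsilon$ centralising $R$, and it does not depend on the choices. Since
$H_y\cap\Gamma_1\le K_y$, Lemma \ref{hulls}(i) gives
\[
N_\varepsilon/K_\varepsilon\cong N_{\Aut(y)}(R).
\]
By the Frattini argument, this group maps onto $\Aut_\Ee(y)$ with kernel an
$\ell$-group. So $|N_\varepsilon:K_\varepsilon R|$ is prime to $p$ exactly
when $|R|=|P|$.

\begin{lmm}\label{classes}
The relations $\sim_R$ satisfy the hypotheses of Theorem \ref{points}. For a
class $\varepsilon$ of $X^R$ and a $p$-group $R'$ with
$R\le R'\le N_\varepsilon$, let $\varepsilon(R')$ be the class of $X^{R'}$
containing $\varepsilon\cap X^{R'}$.

{\rm (i)} If $\varepsilon(R')$ is regular, then $\varepsilon$ is regular,
$R'\cap K_\varepsilon=1$ and $K_{\varepsilon(R')}\le K_\varepsilon$.

{\rm (ii)} If $\varepsilon$ is regular, then each $p$-subgroup of
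$N_\varepsilon/K_\varepsilon$ containing the image of $R$ is the image of
exactly one $K_\varepsilon$-conjugacy class of groups $R'$ with
$\varepsilon(R')$ regular.
\end{lmm}

\begin{proof}
Condition (a) is clear. For (b), we may assume that $x$ lies in a regular
class of $X^R$. Lift $R$ to $\Gamma$ and $x$ to $\hat x\in\widehat X^R$. Then
the class of $x$ in $X^Q$ is regular too, so $x'$ has a lift
$\hat x'\le\hat x^Q\le\hat x^R$. By \eqref{distinct}, $R$ fixes $\hat x'$,
since it fixes $x'$. Hence $x\sim_Rx'$.

For (c), the residual class contains $*$. On a regular class
$\varepsilon_y$, the group $K_{\varepsilon_y}$ acts trivially, and parts (i)
and (iii) of Lemma \ref{hulls} give the fixed point.

Suppose that $\varepsilon(R')$ is regular. Lift $R'$ to $\Gamma$, and lift a
point of $\varepsilon\cap X^{R'}$ to $\hat x\in\widehat X^{R'}$. Then
$\varepsilon=\varepsilon_y$ for $y=\hat x^R$, and we have $R'\le H_y$ and
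$y\le\hat x^{R'}$. This gives (i). Any two choices of a lift of $R$ and a hull
defining $\varepsilon$ are conjugate by an element of $\Gamma_1$, whose image
lies in $C_U(R)$. So, by Lemma \ref{hulls}(iii), the groups in (ii) are the
$C_U(R)$-conjugates of the finite $p$-subgroups of $N_{H_y}(R)$ containing
$R$, for one fixed $y$. Now (ii) follows from Lemma \ref{hulls}(i).
\end{proof}

\subsection{}
Let $A_0$ be the algebra given by Theorem \ref{points}. Put $M=k[G/P]$ and
$B=A_0\otimes_k\End_k(M)$. Then $B^G=\Tr_P^G(B^P)$. If $R$ is conjugate into
$P$, then $B(R)=A_0(R)\otimes\End_k(M(R))$ has one simple module for each
class $\varepsilon$ of $X^R$. It is a copy of $M(R)$, and its stabiliser is
$N_\varepsilon$. For all other $R$, we have $B(R)=0$.

Choose $x_0\in X$ in a regular class $\varepsilon_0$ of $X^P$. The module
$M(P)$ is free over $kN_{\varepsilon_0}/P$. By \eqref{trace} and lifting of
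idempotents, there is a primitive idempotent $b\in B^G$ whose image on the
simple module at $\varepsilon_0$ is a projective cover of the trivial
$kN_{\varepsilon_0}/P$-module. Put
\[
A=bBb .
\]
This is a $p$-permutation $G$-algebra, and $A^G$ is local.

Under $A_0\to k^X$, the element $b$ becomes a $G$-equivariant family of
idempotents $b_x\in\End_k(M)$, for $x\in X$. For a class $\varepsilon$ of
$X^R$, the idempotent $\Br_R(b_x)$ is the same for all $x\in\varepsilon$. Its
image $M_\varepsilon\subseteq M(R)$ is a $p$-permutation
$kN_\varepsilon/R$-module. The nonzero $M_\varepsilon$ are the simple
$A(R)$-modules. For a $p$-group $R'$ with $R\le R'\le N_\varepsilon$, taking
$x$ fixed by $R'$ shows that
\begin{equation}\label{transitive}
M_\varepsilon(R')\cong M_{\varepsilon(R')}
\end{equation}
as modules for $N_{N_\varepsilon}(R')$.

\begin{lmm}\label{multiplicity}
If $\varepsilon$ is residual, then $M_\varepsilon=0$. If $\varepsilon$ is
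regular, then the module of $K_\varepsilon$-coinvariants of $M_\varepsilon$ is
the trivial $kN_\varepsilon$-module $k$. In particular, $M_\varepsilon$ is
then indecomposable over $K_\varepsilon$.
\end{lmm}

\begin{proof}
Let $\varepsilon$ be a class of $X^R$. If $R$ is not conjugate into $P$, then
$\varepsilon$ is residual and $M(R)=0$. For the other $R$, use downward
induction on $|R|$.

Let $R=P$. By \eqref{trace}, the local algebra $A^G$ maps onto the product of
the algebras $\End_{kN_\varepsilon}(M_\varepsilon)$, taken over
representatives of the $N_G(P)$-orbits of classes. So $M_\varepsilon=0$
outside the orbit of $\varepsilon_0$. By Lemma \ref{hulls}(v), that orbit
consists of all regular classes. The assertion for $\varepsilon_0$ holds by
the choice of $b$, as $N_{\varepsilon_0}/K_{\varepsilon_0}P$ is a $p'$-group.

Now let $|R|<|P|$. Then $M_\varepsilon$ has no nonzero projective summand over
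$N_\varepsilon/R$. Otherwise, by \eqref{trace}, the ideal $\Tr_R^G(A^R)$ of
$A^G$ would not be nilpotent. It would then contain $b$, contradicting
$A(P)\ne0$. If $\varepsilon$ is residual, then $M_\varepsilon(R')=0$ for all
$R'>R$, by \eqref{transitive}, Lemma \ref{classes}(i) and induction. So
$M_\varepsilon$ is projective, and hence zero.

Let $\varepsilon$ be regular, and write $N=N_\varepsilon$ and
$K=K_\varepsilon$. For each vertex $R'$ of a summand of the $kN$-module
$M_\varepsilon$, we have $R'>R$, and $\varepsilon(R')$ is regular by
induction. Hence $R'\cap K=1$. So $M_\varepsilon$ is a summand of $kY$, for
some $N/R$-set $Y$ on which $K$ acts freely. Let $\bar M=(M_\varepsilon)_K$, a
$p$-permutation module for $\bar N=N/KR$. For a $p$-subgroup $S/KR$ of
$\bar N$, the natural map
\[
\bigoplus_{R'}M_\varepsilon(R')_{C_K(R')}\longrightarrow\bar M(S/KR)
\]
is an isomorphism. Here $R'$ runs over the $K$-classes of complements to $K$
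in $S$ which contain $R$. Indeed, for $kY$ this is seen by sorting the
$S$-stable $K$-orbits according to their point stabilisers in $S$, and the
statement passes to summands.

Let $S>KR$. By \eqref{transitive}, Lemma \ref{classes} and induction, exactly
one term on the left is nonzero. It is one-dimensional, and $N_N(R')$ acts
trivially on it. By the Frattini argument, $N_N(R')$ maps onto the normaliser
of $S/KR$. Thus all Brauer quotients of $\bar M$ at nontrivial $p$-subgroups
are the trivial module. Since $p$ divides $|\bar N|$, it follows from
\ref{brauer} that $\bar M=k\oplus\bar L$ with $\bar L$ projective.

Let $L$ be the projective cover of $\bar L$ over $N/R$, so that $L_K=\bar L$.
Lift $L\to\bar M$ to a map $L\to M_\varepsilon$. This is a map of free
$kK$-modules which is injective on coinvariants, so it is injective. Since $L$
is an injective $kN/R$-module, the map splits. Hence $L=0$.
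\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Ff_P(G)=\Ff$ by Lemma \ref{descent}, and $A(Q)=0$ unless $Q$ is
conjugate into $P$. For $Q\le P$ the class $[x_0]_Q$ is regular, so $A(Q)\ne0$
by Lemma \ref{multiplicity}. It remains to prove that $A(Q)^H$ is local, where
$H=QC_G(Q)$. We may assume that $Q\le P$ is fully centralised. Put
$R_0=QC_P(Q)$.

Let $i$ be a primitive idempotent of $A(Q)^H$, with defect group $R\le H$.
Since $Q$ acts trivially on $A(Q)$, we have $Q\unlhd R$. The image of $i$ in
$A(Q)(R)=A(R)$ is a nonzero idempotent, so it acts nontrivially on some
$M_\varepsilon$, with $\varepsilon$ a regular class of $X^R$. By
\eqref{trace}, its image there is a projective summand over
$(H\cap N_\varepsilon)/R$. But
$K_\varepsilon\le C_G(R)\cap N_\varepsilon\le H\cap N_\varepsilon$. So, by
Lemma \ref{multiplicity}, $i$ acts as the identity on $M_\varepsilon$, and
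$M_\varepsilon$ is projective over $(H\cap N_\varepsilon)/R$. By
\eqref{transitive},
\begin{equation}\label{maximal}
\text{no $p$-group $R'$ with $R<R'\le H\cap N_\varepsilon$ has
$\varepsilon(R')$ regular.}
\end{equation}

We may replace $(R,\varepsilon)$ by any $H$-conjugate. Choose $g\in G$ with
${}^gR\le P$. By the extension axiom, the isomorphism ${}^gQ\to Q$ induced by
$g^{-1}$ extends in $\Ff$ to ${}^gQ\,C_P({}^gQ)$, which contains ${}^gR$. So
we may assume that $R\le R_0$. By \eqref{maximal} and Lemma \ref{hulls}(vi),
$R$ is centric. By Lemma \ref{hulls}(v), we may then assume that
$\varepsilon=[x_0]_R$. Now \eqref{maximal} forces $N_{R_0}(R)=R$, that is,
$R=R_0$.

Thus every primitive idempotent of $A(Q)^H$ acts as the identity on one and
the same nonzero module, namely $M_\varepsilon$ for
$\varepsilon=[x_0]_{R_0}$. No two of them are orthogonal, so $A(Q)^H$ is
local.
\end{proof}

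\begin{proof}[Proof of Corollary \ref{triples}]
One implication is \cite[Theorem 1.6]{KKM}. For the other, take $G$ and $A$
from Theorem \ref{main}. The idempotent $1_A$ is central in $A$ and primitive
in $A^G$. Let $(Q,f)$ be a Brauer pair. Since $A(Q)^{C_G(Q)}$ is local,
$C_G(Q)$ is transitive on the blocks of $A(Q)$. The relative trace is
therefore an algebra isomorphism $(A(Q)f)^{C_G(Q,f)}\cong A(Q)^{C_G(Q)}$. So
$f$ is primitive in $A(Q)^{C_G(Q,f)}$, and $(A,1_A,G)$ is a saturated triple.

For any block $e$ of $A(P)$, the pair $(P,e)$ is maximal. If $Q$ and ${}^gQ$
lie in $P$, the same transitivity lets us multiply $g$ by an element of
$C_G(Q)$ so that it matches the Brauer pairs below $(P,e)$ at $Q$ and
${}^gQ$. Hence $\Ff_{(P,e)}(A,1_A,G)=\Ff_P(G)=\Ff$.
\end{proof}

\bigskip

{\bf Concluding Remarks.}
The proof does not use the classification of finite simple groups, since the
existence of linking systems is independent of it by \cite{GL}. It gives no
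useful bound on $|G|$ or on $\dim_kA$.

Nor does it produce an algebra of the form $\End_k(M)$. In the proof, the
Brauer quotients of $A$ are allowed many simple modules, and this freedom is
what controls the non-centric subgroups. The following stronger question is
therefore left open.

\smallskip

{\it Is every saturated fusion system on $P$ of the form $\Ff_P(G)$, for a
finite group $G$ having a Brauer indecomposable $p$-permutation module with
vertex $P$?}

\end{document}
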